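\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{Detection of Partially Correlated Random Vectors:\\ Sharp Thresholds and Exact Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of deciding whether two unlabeled samples are independent or contain $k$ hidden correlated pairs. For two standard normal vectors in $\mathbb{R}^n$ and correlation $\rho$, we prove that the error probability can be made to vanish if and only if
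$1-\rho^2=o(\min\{(k/n)^2,(k/n)^4\log(k+1)\})$.
More generally, we find necessary and sufficient conditions for weak and strong detection for all sample sizes, all $k$, and every joint distribution of a correlated pair, which may vary with the sample sizes. For Gaussian databases the conditions are explicit in every dimension. This closes the gaps in the bounds of Elimelech and Huleihel, and settles the cases of sublinear overlap and highly unbalanced samples left open by Jiao, Wu and Xu. When the overlap is growing and sublinear, we also determine the optimal risk up to $o(1)$. It equals the risk of an i.i.d.\ sparse mixture problem, and a test running in quadratic time attains it.
\end{abstract}

\section{Introduction}

Suppose that we observe two standard normal vectors $\s{X},\s{Y}\in\mathbb{R}^n$. Either they are independent, or $k$ entries of $\s{X}$ have correlation $\rho$ with $k$ entries of $\s{Y}$, and we are told neither which entries these are nor how they are paired. How large must $\rho$ be for the two situations to be distinguishable?

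The question comes from database alignment \cite{DCK} and from the older broken sample problem \cite{DFG,BH}. There each entry is a record with $d$ features, and $k$ counts the users who appear in both databases. Detection with full overlap, $k=n$, was studied in \cite{BH,KN,Tamir,EH23,PH}. Elimelech and Huleihel \cite{EH} showed that for $d=1$ and $k=n$, strong detection (vanishing error) is impossible if $\rho^2$ stays away from $1$, and possible if $1-\rho^2=o(n^{-4})$. They also gave bounds for general $k$ and $d$.

The strongest earlier results we know of are due to Jiao, Wu and Xu \cite{JWX}. They consider samples of proportional sizes $m\le n$ with $k=m$. For Gaussian data they prove that strong detection is possible exactly when $\rho^2\to1$ if $d$ is fixed, and exactly when $d\rho^2\to\infty$ if $d$ grows. For a general distribution that does not depend on $n$, they characterize strong detection through the $\chi^2$-information and the maximal correlation. If the distribution depends on $n$, their tests need additional moment conditions. They remark that their methods extend to Gaussian databases with $k=\Theta(n)$. They list as open the case $k=o(n)$, the case $m=o(n)$, and weak detection for general distributions.

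We settle all three problems. Our results are as follows.
\begin{enumerate}
\item For arbitrary $n,m,k$ and an arbitrary joint distribution, we define two numbers $\Lambda$ and $\gamma$ from the law of a single pair. Weak detection is possible if and only if $\Lambda=\Omega(1)$. Strong detection is possible if and only if $\Lambda+1/\gamma\to\infty$ (Corollary~\ref{cor:main}). No moment or absolute continuity assumption is made.
\item If $k\to\infty$ and $k=o(m)$, the optimal risk is asymptotically the same as if the $nm$ pairs $(X_i,Y_j)$ were independent. The likelihood ratio test computed as if they were independent is asymptotically optimal (Theorem~\ref{th:mix}).
\item For Gaussian databases we give closed-form criteria valid for all $n,m,k,d,\rho$ (Theorem~\ref{th:gauss}). For fixed $d$, in the regime of the previous item, we also give an explicit formula for the risk (Corollary~\ref{cor:gauss}).
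\end{enumerate}

We now credit the related work on which we build. Our second moment calculation extends the orthogonal expansion of \cite{EH} and the product formulas of \cite{BH,JWX}. The plain second moment does not give the correct threshold for small $k$, so we apply it to a truncated likelihood ratio whose marginals have been repaired. Truncation is classical in the detection of i.i.d.\ sparse mixtures \cite{Ingster,DJ,CW,DitzJ}, where quantities similar to $\Lambda$ appear. What has to be added here is control of the dependence among the $nm$ pairs. Our two basic tests modify the count tests of \cite{Tamir,EH23,PH,EH} and the comparison and spectral tests of \cite{EH,JWX}. Identifying a likelihood ratio by matching second moments is an idea from small subgraph conditioning \cite{Janson}. Other related problems are the detection of planted matchings in graphs with independent edges \cite{WM,AALRS} and detection in shuffled regression \cite{GWX}.

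\section{Model Formulation}\label{sec:model}

\noindent\textbf{Preliminaries and notation.} We write $[n]=\{1,\dots,n\}$, $(n)_\ell=n(n-1)\cdots(n-\ell+1)$ and $x_+=\max\{x,0\}$. Unless stated otherwise, $C$ and the constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ are universal. The $L^2$ norm is $\|\cdot\|$. The distribution functions of $\calN(0,1)$ and $\chi^2_d$ are $\Phi$ and $F_d$.

\vspace{0.2cm}
\noindent\textbf{Probabilistic model.} Let $P$ be a probability measure on a product of two standard Borel spaces, with marginals $P_X$ and $P_Y$, and let $Q=P_X\otimes P_Y$. Let $1\le k\le m\le n$ and $n\ge2$. We observe $\s{X}=(X_1,\dots,X_n)$ and $\s{Y}=(Y_1,\dots,Y_m)$, with $X_i\sim P_X$ and $Y_j\sim P_Y$, and test
\begin{equation}\label{eq:model}
\begin{aligned}
\calH_0:&\ \text{all entries are independent},\\
\calH_1:&\ \text{given }\calM,\ \{(X_i,Y_j)\}_{(i,j)\in\calM}\overset{\mathrm{i.i.d.}}{\sim}P,\text{ and all other entries are independent}.
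\end{aligned}
\end{equation}
Here $\calM$ is a uniformly random matching of size $k$ between $[n]$ and $[m]$. The \emph{Gaussian model} has $P=\calN(\mathbf 0,\Sigma_\rho)^{\otimes d}$, where $\Sigma_\rho$ is the $2\times2$ correlation matrix with off-diagonal entry $\rho$ and $0<|\rho|<1$. With $m=n$ this is the model of \cite{EH}. Taking $k=m$ in \eqref{eq:model} gives the model of \cite{JWX}.

\vspace{0.2cm}
\noindent\textbf{Problem formulation.} Let $\pr_0$ and $\pr_1$ be the two laws of the data. A test $\phi$ has risk $\s R(\phi)=\pr_0[\phi=1]+\pr_1[\phi=0]$, and the optimal risk is
\[
\s R^\star=\int\min\{\mathrm d\pr_0,\mathrm d\pr_1\}=1-d_{\s{TV}}(\pr_0,\pr_1).
\]
Limits are taken along an arbitrary sequence of instances $(n,m,k,P)$. Any of these parameters may vary or stay fixed.

\begin{definition}
Strong detection is possible if $\s R^\star\to0$. Weak detection is possible if $\limsup\s R^\star<1$.
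\end{definition}

\noindent\textbf{Two indices.} Put
\[
\eta\triangleq\frac{k}{nm}\le\frac12,\qquad s\triangleq\frac{k}{\sqrt{nm}}\le1,\qquad \bar P\triangleq(1-\eta)Q+\eta P .
\]
Then $s^2=k\eta$, and $\bar P$ is the law of each pair $(X_i,Y_j)$ under $\calH_1$. Let $p$ and $q$ be the densities of $P$ and $Q$ with respect to $\bar P$, so that $\eta p+(1-\eta)q=1$. Define
\[
L\triangleq\frac pq\in[0,\infty],\qquad w\triangleq\eta p=\frac{\eta L}{1-\eta+\eta L}\in[0,1].
\]
Thus $w(X_i,Y_j)$ is the posterior probability that $(i,j)\in\calM$, given this pair alone. Since $LQ\le P$ as measures, $\E_Q[L|X]\le1$ and $\E_Q[L|Y]\le 1$. The first index is
\begin{equation}\label{eq:Lambda}
\Lambda\triangleq\frac{k\theta}{1-\theta},\qquad\text{where}\quad
\theta\triangleq\E_Pw-\E_Qw=\eta(1-\eta)\int(p-q)^2\dd\bar P\in[0,1].
\end{equation}
The last equality holds because $w-\eta=\eta(1-\eta)(p-q)$. The number $\theta$ is a skewed Le Cam divergence \cite{GV}. From $\E_{\bar P}w=\eta$ we get
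\begin{equation}\label{eq:wmom}
\E_Pw=\eta+(1-\eta)\theta,\qquad\E_Qw=\eta(1-\theta),\qquad\Var_{\bar P}\,w=\eta(1-\eta)\theta .
\end{equation}
The second index is
\begin{equation}\label{eq:gamma}
\gamma\triangleq\min\Big\{1,\ \inf_{f,g}\Big(1-s\,\E_P[f(X)g(Y)]+\frac{\|f\|_\infty}{\sqrt n}\Big)\Big\},
\end{equation}
where $f(X)$ and $g(Y)$ have mean zero and variance one. It is small only if nearly all entries are matched and the maximal correlation is close to one. The term $\|f\|_\infty/\sqrt n$ discounts correlation carried by events too rare to be seen in the sample.

\section{Phase Transition in 1D}\label{sec:1D}

In this section we consider the Gaussian model with $d=1$ and $m=n$, and set
\[
\delta^\star\triangleq\min\Big\{\Big(\frac kn\Big)^2,\ \Big(\frac kn\Big)^4\log(k+1)\Big\}.
\]
The four theorems below are special cases of Corollary~\ref{cor:gauss}.

\vspace{0.2cm}
\noindent\textbf{Lower bounds.} We begin with the impossibility results.

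\begin{theorem}[Impossibility of strong detection]\label{th:1Dstrong}
If $1-\rho^2=\Omega(\delta^\star)$, then $\s R^\star=\Omega(1)$.
\end{theorem}

\begin{theorem}[Impossibility of weak detection]\label{th:1Dweak}
If $1-\rho^2=\omega(\rho^2\delta^\star)$, then $\s R^\star\to1$.
\end{theorem}

The $\chi^2$-divergence of one pair is $\rho^2/(1-\rho^2)$, and the plain second moment method stops at $1-\rho^2\asymp(k/n)^2$. The theorems go further as soon as $k=o(n/\sqrt{\log n})$.

\vspace{0.2cm}
\noindent\textbf{Upper bounds.} Earlier count tests count the pairs whose likelihood ratio exceeds a threshold. We instead give each pair the weight $w$. For any $P$, the \emph{soft count test} and the \emph{product test} are
\begin{align}
\phi_{\s{count}}&\triangleq\Ind\Big\{\sum_{i,j}w(X_i,Y_j)>\tau_{\s{count}}\Big\},\label{eq:count}\\
\phi_{\s{prod}}&\triangleq\Ind\Big\{\prod_{i,j}\big(1-\eta+\eta L(X_i,Y_j)\big)\ge1\Big\}.\label{eq:prod}
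\end{align}
Each requires $nm$ evaluations of $L$.

\begin{theorem}[Soft count test]\label{th:1Dcount}
With a suitable threshold, $\phi_{\s{count}}$ achieves strong detection if $1-\rho^2=o(\delta^\star)$, and weak detection if $1-\rho^2=O(\rho^2\delta^\star)$.
\end{theorem}

These conditions match Theorems~\ref{th:1Dstrong} and \ref{th:1Dweak} for every $k$. Table~\ref{tab} compares them with earlier bounds. For growing sublinear $k$ we can describe the whole transition.

\begin{theorem}[Exact risk]\label{th:1Drisk}
If $k\to\infty$ and $k=o(n)$, then $\s R^\star$ and $\s R(\phi_{\s{prod}})$ both equal $2\Phi(-\sqrt v/2)+o(1)$, where
\[
v=\Big(\frac kn\Big)^2\frac{\rho^2}{1-\rho^2}\,\operatorname{erf}\bigg(\sqrt{\frac{(1-\rho^2)\log(k+1)}2}\bigg).
\]
\end{theorem}

The logarithm has an informal explanation. The $k$ correlated pairs occupy an interval of length about $\sqrt{\log k}$. Cut it into cells of width $\sqrt{1-\rho^2}$. The counts of $\s X$ and $\s Y$ in one cell have correlation about $k/n$. Adding up the squared correlations gives $(k/n)^2\sqrt{\log k/(1-\rho^2)}$.

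\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||c|c|c|c|}
\hline
&\multicolumn{2}{c|}{$k=n$}&\multicolumn{2}{c|}{$k=\lfloor\sqrt n\rfloor$}\\ \hline
&Possible&Impossible&Possible&Impossible\\ \hline
\cite{EH}&$o(n^{-4})$&$\Omega(1)$&$o(n^{-6})$&$\ge C/\log n$\\ \hline
\cite{JWX}&$o(1)$&$\Omega(1)$&open&open\\ \hline
This paper&$o(1)$&$\Omega(1)$&$o(n^{-2}\log n)$&$\Omega(n^{-2}\log n)$\\ \hline
\end{tabular}
\caption{Conditions on $1-\rho^2$ for strong detection when $d=1$ and $m=n$.}
\label{tab}
\end{table}

\section{Lower Bound via Truncated Decomposition}\label{sec:lower}

The lower bound does not use Gaussianity, so we prove it for the general model \eqref{eq:model}.

\begin{theorem}[General lower bounds]\label{th:lower}
For all $n,m,k$ and $P$,
\[
\s R^\star\ge1-C\sqrt\Lambda\qquad\text{and}\qquad\s R^\star\ge\exp\Big(-\frac{C(1+\Lambda)}{\gamma^4}\Big).
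\]
\end{theorem}

\subsection{Singular functions and Hilbert spaces}

Every $K\in L^2(Q)$ has an orthogonal (Hoeffding) decomposition
\begin{equation}\label{eq:hoeff}
K(x,y)=\E_QK+u_1(x)+u_2(y)+h(x,y),
\end{equation}
where $u_1$ and $u_2$ are centered and $h$ is centered in each variable separately. Let $h=\sum_{j\ge1}\lambda_jf_j\otimes g_j$ be the singular value decomposition, with $\lambda_1\ge\lambda_2\ge\cdots$. The singular functions with $\lambda_j>0$ are centered. For $z\ge0$ put
\[
c_\ell\triangleq\sum_{j_1\le\dots\le j_\ell}\lambda_{j_1}^2\cdots\lambda_{j_\ell}^2,\qquad D(z)\triangleq\sum_{\ell\ge0}c_\ell z^\ell .
\]
If $z\lambda_1^2<1$, then
\begin{equation}\label{eq:D}
D(z)=\prod_{j}\frac1{1-z\lambda_j^2}\le\exp\Big(\frac{z\|h\|^2}{1-z\lambda_1^2}\Big).
\end{equation}
For the one-dimensional Gaussian likelihood ratio, the singular functions are Hermite polynomials and $D(1)$ is the partition generating function of \cite{EH}. Finally, define
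\[
Z_K\triangleq\E_{\calM}\prod_{(i,j)\in\calM}K(X_i,Y_j).
\]
Part (b) of the next lemma is needed only for the exact risk.

\begin{lemma}\label{lem:second}
Let $\E_QK=1$ and $\zeta\triangleq\max\{k^2\|u_1\|^2/n,\ k^2\|u_2\|^2/m\}$. In $L^2(\pr_0)$:
\begin{enumerate}
\item[(a)] If $\zeta=0$, then $\|Z_K\|^2\le D(s^2)$.
\item[(b)] If $0<\zeta\le1/8$, then $\|Z_K\|\le\sqrt{D(s^2)}+12\sqrt{\zeta D(8s^2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute \eqref{eq:hoeff} into each of the $k$ factors. The terms that select $h$, $u_1$ and $u_2$ exactly $\ell$, $\alpha$ and $\beta$ times add up to
\[
Z_{\ell\alpha\beta}=\frac{(k)_{\ell+\alpha+\beta}}{\ell!\,\alpha!\,\beta!}\,U,\qquad \ell+\alpha+\beta\le k.
\]
Here $U$ is the average of $F=h^{\otimes\ell}\otimes u_1^{\otimes\alpha}\otimes u_2^{\otimes\beta}$ over all ordered choices of $\ell+\alpha$ distinct entries of $\s X$ and $\ell+\beta$ distinct entries of $\s Y$. Let $\s{Sym}$ denote averaging over permutations of the $x$-variables and, separately, of the $y$-variables. As $F$ is centered in every variable, terms that use different sets of entries are orthogonal. Hence
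\[
\|U\|^2=\frac{\|\s{Sym}\,F\|^2}{\binom n{\ell+\alpha}\binom m{\ell+\beta}}
\le\frac{\|\s{Sym}\,h^{\otimes\ell}\|^2\|u_1\|^{2\alpha}\|u_2\|^{2\beta}}{\binom n{\ell+\alpha}\binom m{\ell+\beta}}.
\]
For the inequality, symmetrize the variables of $h^{\otimes\ell}$ first, and use that $\s{Sym}$ is a contraction.

Next, $\|\s{Sym}\,h^{\otimes\ell}\|^2=c_\ell$. Indeed, a multiset $\{j_1,\dots,j_\ell\}$ with $N$ distinct orderings contributes the term
\[
N\lambda_{j_1}\cdots\lambda_{j_\ell}\ \s{Sym}(f_{j_1}\otimes\dots\otimes f_{j_\ell})\otimes\s{Sym}(g_{j_1}\otimes\dots\otimes g_{j_\ell}).
\]
Each symmetrized product has squared norm $1/N$, and different multisets give orthogonal terms.

We have $(k)_{\ell+\alpha+\beta}/(n)_{\ell+\alpha}\le(k/n)^{\ell+\alpha}k^\beta$ and $(k)_{\ell+\alpha+\beta}/(m)_{\ell+\beta}\le(k/m)^{\ell+\beta}k^\alpha$. Therefore
\begin{equation}\label{eq:Zlab}
\|Z_{\ell\alpha\beta}\|^2\le s^{2\ell}c_\ell\binom{\ell+\alpha}{\alpha}\binom{\ell+\beta}{\beta}\zeta^{\alpha+\beta}.
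\end{equation}
The variables $Z_{\ell00}$ are orthogonal, so their sum has squared norm at most $D(s^2)$. This proves (a). For (b), bound \eqref{eq:Zlab} by $(4s^2)^\ell c_\ell(2\zeta)^{\alpha+\beta}$. By the triangle and Cauchy--Schwarz inequalities, the sum of the remaining terms has norm at most
\[
\sum_\ell(2s)^\ell\sqrt{c_\ell}\cdot\Big((1-\sqrt{2\zeta})^{-2}-1\Big)\le\sqrt{2D(8s^2)}\cdot6\sqrt{2\zeta}.\qedhere
\]
\end{proof}

\subsection{Proof outline}

\begin{enumerate}
\item \textbf{Truncation.} We cap $L$ at $\tau/\eta$. The index $\Lambda$ controls both the mass removed and the variance that remains.
\item \textbf{Repairing the marginals.} We add back the row and column deficits. This gives a density with the original marginals, to which Lemma~\ref{lem:second}(a) applies.
\item \textbf{Spectral gap.} The singular functions of the repaired density are bounded because of the cap. The top pair can therefore be used in \eqref{eq:gamma}, which keeps $s\lambda_1$ away from $1$.
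\end{enumerate}

\subsection{The proof of the lower bound}

For $\tau>0$ let $K_\tau\triangleq\min\{L,\tau/\eta\}$ and $\varepsilon_\tau\triangleq1-\E_QK_\tau$.

\begin{lemma}\label{lem:trunc}
\begin{enumerate}
\item[(a)] If $\tau\ge1$, then $\E_Q(K_\tau-1)^2\le2(1+\tau)\theta/\eta$ and $\varepsilon_\tau\le8\theta$.
\item[(b)] If $\tau\le1$ and $\theta<1$, then $\Var_Q\,K_\tau\le4\theta/\eta$ and $k\varepsilon_\tau/(1-\varepsilon_\tau)\le8(1+\Lambda)/\tau^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $(x-1)^2/(1-\eta+\eta x)$ increases on $[1,\infty)$. So \eqref{eq:Lambda} gives
\[
\theta\ge\frac\eta2\,\E_Q\frac{(L-1)^2}{1-\eta+\eta L}\ge\frac\eta2\cdot\frac{\E_Q(K_\tau-1)^2}{1+\tau}.
\]
On the set $\{\eta p>q\}$ we have $p\ge1/(2\eta)$, hence $p-q\ge1/(4\eta)$, and hence $\eta(1-\eta)(p-q)^2\ge(p-q)/8$. Thus $\varepsilon_\tau=\int(p-\tau q/\eta)_+\dd\bar P\le8\theta$.

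(b) $K_\tau$ is a $1$-Lipschitz function of $K_1$, so the variance bound follows from (a). Since $w\ge\tau/2$ when $\eta L>\tau$, Markov's inequality and \eqref{eq:wmom} give
\begin{equation}\label{eq:tail}
\varepsilon_\tau\le P(\eta L>\tau)\le2(\eta+\theta)/\tau .
\end{equation}
Also, $1-\varepsilon_\tau=\E_P\min\{1,\tau/(\eta L)\}\ge\tau\,\E_P(1-w)\ge\tau(1-\theta)/2$. Now divide, and use $k\eta\le1$ and $1/(1-\theta)\le1+\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We may assume $\Lambda<\infty$. Fix $\tau\le1$, and write $K=K_\tau$ and $\varepsilon=\varepsilon_\tau$. The deficits $a(x)=1-\E_Q[K|X=x]$ and $b(y)=1-\E_Q[K|Y=y]$ lie in $[0,1]$ and have mean $\varepsilon$. Set
\[
K'(x,y)\triangleq\frac{K(x,y)+a(x)+b(y)}{1+\varepsilon}.
\]
Then $P'=K'Q$ is a probability measure with marginals $P_X$ and $P_Y$. Moreover, $h=K'-1$ is the doubly centered part of $K/(1+\varepsilon)$. By Lemmas~\ref{lem:second} and \ref{lem:trunc},
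\begin{equation}\label{eq:Kprime}
\E_0Z_{K'}^2\le D(s^2),\qquad s^2\|h\|^2\le4k\theta\le4\Lambda .
\end{equation}

\emph{First bound.} Take $\tau=1$. We may assume $\Lambda\le1/8$. Both $P$ and $P'$ dominate $KQ/(1+\varepsilon)$, so $d_{\s{TV}}(P,P')\le2\varepsilon\le16\theta$. Let $\pr_1'=Z_{K'}\pr_0$ be the alternative built from $P'$. Coupling the $k$ matched pairs gives $d_{\s{TV}}(\pr_1,\pr_1')\le16\Lambda$. Also $D(s^2)\le(1-s^2\|h\|^2)^{-1}\le1+8\Lambda$, so Cauchy--Schwarz gives $d_{\s{TV}}(\pr_1',\pr_0)\le\sqrt{2\Lambda}$. Adding the two estimates proves the bound.

\emph{Second bound.} Take $\tau=\gamma^2/64$, and let $\lambda$ be the top singular value of $h$. We claim that
\begin{equation}\label{eq:gap}
1-s\lambda\ge\gamma/4 .
\end{equation}
This is clear if $s\lambda<1/2$. Otherwise, let $f,g$ be the top singular functions, and put $J(x)=\int K(x,y)g(y)P_Y(\mathrm dy)$. Then
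\[
|J(x)|^2\le\int K(x,y)^2P_Y(\mathrm dy)\le\frac\tau\eta,\qquad(1+\varepsilon)\lambda f=J-\E J(X).
\]
Since $n\eta=k/m\ge s^2$, it follows that
\[
\frac{\|f\|_\infty}{\sqrt n}\le\frac{2\sqrt\tau}{s\lambda}\le\frac\gamma2 .
\]
Next, $\E_Q[Kfg]=(1+\varepsilon)\lambda\ge\lambda$, and $P-KQ$ is a nonnegative measure. Using $|fg|\le(f^2+g^2)/2$ twice,
\[
\E_P[fg]\ge\E_Q[Kfg]-\int\frac{f^2+g^2}2\dd(P-KQ)\ge2\,\E_Q[Kfg]-1\ge2\lambda-1 .
\]
Substituting $f,g$ into \eqref{eq:gamma} yields $\gamma\le2(1-s\lambda)+\gamma/2$, which is \eqref{eq:gap}.

By \eqref{eq:D}, \eqref{eq:Kprime} and \eqref{eq:gap}, $D(s^2)\le e^{16\Lambda/\gamma}$. We have $\pr_1\ge Z_K\pr_0$, $\E_0Z_K=(1-\varepsilon)^k$ and $Z_K\le(1+\varepsilon)^kZ_{K'}$. Cauchy--Schwarz therefore gives
\[
\s R^\star\ge\E_0\frac{Z_K}{1+Z_K}\ge\frac{(\E_0Z_K)^2}{\E_0Z_K+\E_0Z_K^2}
\ge\frac{1}{2D(s^2)}\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^{2k}
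\ge\frac12\exp\Big(-\frac{16\Lambda}\gamma-\frac{4k\varepsilon}{1-\varepsilon}\Big).
\]
Lemma~\ref{lem:trunc}(b) completes the proof.
\end{proof}

\section{General Distributions and High Dimensions}\label{sec:general}

We now state the remaining results for the model \eqref{eq:model}. Their proofs follow the discussion.

\vspace{0.2cm}
\noindent\textbf{Upper bounds.} If $\gamma<1$, choose $f,g$ for which the expression inside the infimum in \eqref{eq:gamma} is at most $2\gamma$. Define the \emph{comparison test}
\begin{equation}\label{eq:comp}
\phi_{\s{comp}}\triangleq\Ind\Big\{\Big|\frac1{\sqrt n}\sum_if(X_i)-\frac1{\sqrt m}\sum_jg(Y_j)\Big|\le\gamma^{1/3}\Big\}.
\end{equation}

\begin{theorem}[General upper bounds]\label{th:upper}
For all $n,m,k$ and $P$:
\begin{enumerate}
\item[(a)] With $\tau_{\s{count}}=k(1-\theta/2)$, we have $\s R(\phi_{\s{count}})\le128/\Lambda$.
\item[(b)] The infimum of $\s R(\phi_{\s{count}})$ over $\tau_{\s{count}}$ is at most $1-1/(4+320/\Lambda)$.
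\item[(c)] If $\gamma<1$, then $\s R(\phi_{\s{comp}})\le C\gamma^{1/3}$.
\end{enumerate}
\end{theorem}

Theorems~\ref{th:lower} and \ref{th:upper} together give the following characterization.

\begin{corollary}[Detection thresholds]\label{cor:main}
For any sequence $(n,m,k,P)$, weak detection is possible if and only if $\liminf\Lambda>0$. Strong detection is possible if and only if $\Lambda+1/\gamma\to\infty$.
\end{corollary}

\noindent\textbf{Exact risk.} Let $\s R^\star_{\s{mix}}\triangleq1-d_{\s{TV}}(Q^{\otimes nm},\bar P^{\otimes nm})$. This is the optimal risk for testing $Q$ against the sparse mixture $(1-\eta)Q+\eta P$ from $nm$ independent observations.

\begin{theorem}[Reduction to a sparse mixture]\label{th:mix}
If $k\to\infty$ and $k=o(m)$, then for any sequence of distributions $P$,
\[
\s R^\star=\s R^\star_{\s{mix}}+o(1)\qquad\text{and}\qquad\s R(\phi_{\s{prod}})=\s R^\star+o(1).
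\]
\end{theorem}

\noindent\textbf{Gaussian databases.} Define
\[
\mu\triangleq\log\eta-\frac d2\log(1-\rho^2),\qquad\psi(t)\triangleq t\mu-\frac d2\log(1-t^2\rho^2).
\]
Let $t_\star$ minimize the convex function $\psi$ on $[0,1]$. It is an endpoint or the root of a quadratic equation. Put
\[
\Gamma\triangleq\frac{\min\{1,d\rho^2\}\,k\,e^{\psi(t_\star)}}{1+t_\star(1-t_\star)\sqrt{\psi''(t_\star)}},\qquad
\Xi\triangleq\frac{\mu_+}{1+|\rho|\sqrt d}.
\]

\begin{theorem}[Gaussian thresholds in all regimes]\label{th:gauss}
In the Gaussian model, $k\theta\asymp\Gamma$ uniformly in $n,m,k,d,\rho$. Weak detection is possible if and only if $\liminf\Gamma>0$. Strong detection is possible if and only if $\Gamma+\Xi\to\infty$, and $\Xi$ may be omitted when $k\to\infty$. The soft count test attains both thresholds.
\end{theorem}

\begin{corollary}\label{cor:gauss}
Consider the Gaussian model.
\begin{enumerate}
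\item[(a)] Let $d$ be fixed and $\delta^\star\triangleq\min\{s^{2/d},s^{4/d}\log(k+1)\}$. Then $\s R^\star\to0$ if and only if $1-\rho^2=o(\delta^\star)$, and $\s R^\star\to1$ if and only if $1-\rho^2=\omega(\rho^2\delta^\star)$. The soft count test attains both thresholds.
\item[(b)] Let $d$ be fixed, $k\to\infty$ and $k=o(m)$. Then $\s R^\star$ and $\s R(\phi_{\s{prod}})$ equal $2\Phi(-\sqrt v/2)+o(1)$, where
\begin{equation}\label{eq:v}
v\triangleq\frac{s^2\rho^2}{(1-\rho^2)^d}\,F_d\big((1-\rho^2)\log(k+1)\big).
\end{equation}
\item[(c)] Let $m=n\to\infty$, $d=\omega(\log n)$, $k=n^{\kappa+o(1)}$ and $d\rho^2=(r+o(1))\log n$, with $0<\kappa<1$ and $r>0$. Then $\s R^\star\to0$ if $r>r^\star$ and $\s R^\star\to1$ if $r<r^\star$, where
\[
r^\star\triangleq\begin{cases}2(1-\kappa),&\kappa\ge1/2,\\ 2(\sqrt2-\sqrt\kappa)^2,&\kappa<1/2.\end{cases}
\]
\end{enumerate}
\end{corollary}

Theorem~\ref{th:gauss} and Corollary~\ref{cor:gauss} are proved in the appendices.

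\vspace{0.2cm}
\noindent\textbf{Discussion.} In the regime of part (c), the lower bound of \cite{EH} requires $d\rho^2<1$, and its count test requires $d\rho^2=\omega(\log n)$. The two branches of $r^\star$ correspond to those of the Ingster--Donoho--Jin boundary \cite{Ingster,DJ}, as Theorem~\ref{th:mix} suggests.

Since $\gamma\ge1-s$, the index $\gamma$ matters only when $k/n\to1$. There it cannot be dropped. If $X=Y$ is a fair bit and $k=n$, then $\Lambda$ is bounded while $\gamma=n^{-1/2}$.

It is asked in \cite[Section 2.4]{JWX} whether $\chi^2(P\|Q)=\Omega(1)$ suffices for weak detection when $k=m=n$. It does not. If $X=Y\sim\s{Bern}(n^{-2})$, then $\chi^2(P\|Q)=1$, yet with high probability all observations are zero. Corollary~\ref{cor:main} gives the correct condition.

\subsection{Upper bounds}

Our statistics are invariant under relabeling, so under $\calH_1$ we may fix $\calM=\{(i,i):i\le k\}$. Under $\calH_0$ we regard all pairs as unmatched.

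\begin{lemma}\label{lem:var}
Let $F\in L^2(Q)$, and let $\calE\subseteq[n]\times[m]$ be a set of unmatched pairs. Under either hypothesis,
\[
\Var\sum_{(i,j)\in\calE}F(X_i,Y_j)\le3|\calE|\big(2\,\Var_Q\,F+m\,\Var\,\E_Q[F|X]+n\,\Var\,\E_Q[F|Y]\big).
\]
\end{lemma}

\begin{proof}
Decompose $F$ as in \eqref{eq:hoeff}. Each $i$ lies in at most $m$ pairs, so the sum of the $u_1$ terms has variance at most $m|\calE|\|u_1\|^2$. The $u_2$ terms are treated in the same way. For the $h$ terms, split the data into independent blocks, namely the matched pairs and the remaining single entries. Each term $h(X_i,Y_j)$ depends on two distinct blocks and has mean zero given either one. It is therefore uncorrelated with all other terms, except possibly $h(X_j,Y_i)$. So the sum of these terms has variance at most $2|\calE|\|h\|^2$. Combining the three sums costs a factor $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
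\textbf{Soft count test.} By \eqref{eq:wmom} and the law of total variance,
\[
\eta\,\Var_P\,w+(1-\eta)\Var_Q\,w=\eta(1-\eta)\theta(1-\theta).
\]
Thus $\Var_P\,w\le\theta(1-\theta)$ and $\Var_Q\,w\le\eta\theta(1-\theta)$. As $w$ is concave and increasing in $L$, Jensen's inequality gives $\E_Q[w|X]\in[0,\eta]$. This variable has mean $\eta(1-\theta)$, so its variance is at most $\eta^2\theta(1-\theta)$. The same holds for $\E_Q[w|Y]$.

Let $S$ be the sum in \eqref{eq:count}. Apply Lemma~\ref{lem:var}, using $m\eta\le n\eta\le1$, and under $\calH_1$ add the $k$ independent matched terms. Since $(\sqrt{12}+1)^2<20$, we obtain
\[
\E_0S=k(1-\theta),\quad\E_1S=k,\quad\Var_0S\le12k\theta(1-\theta),\quad\Var_1S\le20k\theta(1-\theta).
\]
Chebyshev's inequality gives (a).

For (b), let $S'=S-k(1-\theta/2)$. Under both hypotheses its second moment is at most $A=20k\theta(1-\theta)+k^2\theta^2/4$. Let $\beta$ be the supremum over $x$ of $\pr_1[S'>x]-\pr_0[S'>x]$. Then
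\[
k\theta=\int_{\mathbb R}\big(\pr_1[S'>x]-\pr_0[S'>x]\big)\dd x\le\int_{\mathbb R}\min\{\beta,A/x^2\}\dd x=4\sqrt{\beta A}.
\]
Rearranging gives (b).

\textbf{Comparison test.} Under $\calH_1$, the difference in \eqref{eq:comp} has second moment $2(1-s\E_P[fg])\le4\gamma$. So the Type-II error is at most $4\gamma^{1/3}$. Under $\calH_0$, condition on $\s Y$. By the Berry--Esseen theorem, the distribution function of $n^{-1/2}\sum_if(X_i)$ differs from $\Phi$ by at most $C\E|f|^3/\sqrt n\le C\|f\|_\infty/\sqrt n\le2C\gamma$. So the Type-I error is at most $\gamma^{1/3}+4C\gamma$.
\end{proof}

\subsection{Exact risk}

We first show that under $\calH_0$, products over all pairs behave as if the pairs were independent.

\begin{lemma}\label{lem:dec}
Let $k=o(m)$, and let $g(x,y)$ be complex valued with $|1+g|=1$. Put $a=\E_Q[g|X]$ and $b=\E_Q[g|Y]$. Suppose that $\E_Q[|g|\,|X]$ and $\E_Q[|g|\,|Y]$ are uniformly $O(\eta)$, and that $\E_Q[|g|^2+|a|+|b|]=O(1/(nm))$. Then
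\[
\E_0\prod_{i,j}\big(1+g(X_i,Y_j)\big)=\exp(nm\,\E_Qg)+o(1).
\]
\end{lemma}

\begin{proof}
Conditioning on $\s X$ shows that the left side equals $\E\,\Pi^m$, where
\[
\Pi=\int\prod_{i=1}^n(1+g(X_i,y))P_Y(\mathrm dy),\qquad|\Pi|\le1 .
\]
Both $\E|a|^2$ and $\E|b|^2$ are $O(\eta/(nm))$. Since $|1+b|\le1$, Taylor's formula gives $\E\Pi=\E(1+b)^n=1+n\E_Qg+O(n^2\E|b|^2)$. Hence
\begin{equation}\label{eq:Pimean}
m(\E\Pi-1)=nm\,\E_Qg+O(k/m).
\end{equation}
Let $Y,Y'$ be independent with law $P_Y$, and set
\[
A=(1+b(Y))\overline{(1+b(Y'))},\qquad H=\E_X\big[g(X,Y)\overline{g(X,Y')}\big]-b(Y)\overline{b(Y')}.
\]
Both $A$ and $A+H$ lie in the unit disk, and $|A-1|\le|b(Y)|+|b(Y')|$. So
\begin{align*}
\E|\Pi-\E\Pi|^2&=\E[(A+H)^n-A^n]\\
&\le n|\E H|+n^2\,\E\big[(|b(Y)|+|b(Y')|)|H|\big]+n^2\,\E|H|^2 .
\end{align*}
We bound the three terms. First, $|\E H|\le\E|a|^2=O(\eta/(nm))$. Second, the conditional mean of $|H|$ given $Y$, or given $Y'$, is $O(\eta^2)$, so the middle expectation is $O(\eta^2/(nm))$. Third, by the Schur test, the integral operator with kernel $g$ has operator norm $O(\eta)$. The kernel $H$ is obtained by composing this operator, the projection onto centered functions, and the adjoint operator. Its Hilbert--Schmidt norm is thus $O(\eta\|g\|)$, that is, $\E|H|^2=O(\eta^2/(nm))$. Altogether,
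\[
m^2\,\E|\Pi-\E\Pi|^2=O(m\eta+nm\eta^2)=O(k/n+s^2)=o(1).
\]
With \eqref{eq:Pimean}, this shows that $m(\Pi-1)-nm\E_Qg\to0$ in probability. Since $m\to\infty$, $nm\E_Qg=O(1)$ and $|\Pi|\le1$, bounded convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mix}]
For $8\le\tau\le\infty$, with $K_\infty=L$, put
\[
\varphi_\tau=\log(1-\eta+\eta K_\tau),\qquad T_\tau=\sum_{i,j}\varphi_\tau(X_i,Y_j).
\]
Let $\tilde T_\tau$ be the sum of $\varphi_\tau$ over $nm$ independent samples from $Q$. Then $\phi_{\s{prod}}=\Ind\{T_\infty\ge0\}$ and $\s R^\star_{\s{mix}}=\E\min\{1,e^{\tilde T_\infty}\}$. By passing to subsequences, we may assume that either $k\theta\to\infty$ or $k\theta=O(1)$.

\emph{Step 1: Moments.} We have $q\in[0,2]$, $\int q\dd\bar P=1$ and $\int(1-q)^2\dd\bar P=\eta\theta/(1-\eta)$. Where the truncation is inactive, $\varphi_\tau=-\log q$. Where it is active, $q\le1/8$ and $2\le\varphi_\tau\le-\log q$. In both cases, uniformly in $\tau$,
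\begin{gather*}
1-q-q\varphi_\tau\asymp(1-q)^2,\qquad q\varphi_\tau^2\lesssim(1-q)^2,\\
\varphi_8-1+q\gtrsim(1-q)^2,\qquad\varphi_8^2\lesssim(1-q)^2 .
\end{gather*}
Integrating against $\bar P$ gives
\[
-\E_Q\varphi_\tau\asymp\eta\theta,\qquad\E_Q\varphi_\tau^2\lesssim\eta\theta,\qquad\E_{\bar P}\varphi_8\gtrsim\eta\theta,\qquad\eta\,\E_P\varphi_8^2\le\E_{\bar P}\varphi_8^2\lesssim\eta\theta .
\]
By Jensen's inequality and the bound $\varphi_\tau\ge\log(1-\eta)$, both $\E_Q[\varphi_\tau|X]$ and $\E_Q[\varphi_\tau|Y]$ lie in $[-2\eta,0]$. Their variances are therefore $O(\eta^2\theta)$. By Lemma~\ref{lem:var}, for any set $\calE$ of unmatched pairs and under either hypothesis,
\begin{equation}\label{eq:small}
\Big|\E\sum_{\calE}\varphi_\tau\Big|+\Var\sum_{\calE}\varphi_\tau\lesssim\frac{|\calE|}{nm}\,k\theta .
\end{equation}
Since $\E_1T_8=nm\,\E_{\bar P}\varphi_8$, we also obtain
\begin{equation}\label{eq:Tmom}
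-\E_0T_\infty\gtrsim k\theta,\qquad\E_1T_8\gtrsim k\theta,\qquad\Var_0T_\infty+\Var_1T_8\lesssim k\theta .
\end{equation}
As $T_\infty\ge T_8$, Chebyshev's inequality gives $\s R(\phi_{\s{prod}})\lesssim1/(k\theta)$. The same argument for independent samples gives $\s R^\star_{\s{mix}}\lesssim1/(k\theta)$. This proves the theorem when $k\theta\to\infty$.

From now on $k\theta=O(1)$. Fix $9<\tau<\infty$. In Steps 2 and 3 the constants may depend on $\tau$. Write $K=K_\tau$, $\varepsilon=\varepsilon_\tau$, $Z=Z_K$ and $\xi=\eta(K-1)\in[-\frac12,\tau]$. By Lemma~\ref{lem:trunc}(a),
\begin{equation}\label{eq:xi}
nm\,\E_Q\xi=-k\varepsilon=O(1),\qquad nm\,\E_Q\xi^2=O(1).
\end{equation}
Moreover, $\E_Q[\xi|X]\le0$ and $\E_Q[|\xi|\,|X]\le2\eta$, and the same bounds hold given $Y$.

\emph{Step 2: Characteristic functions.} Fix $t\in\mathbb R$ and let $g=(1+\xi)^{\mathrm it}-1$. Then $g=O(|\xi|)$ and $g=\mathrm it\xi+O(\xi^2)$, so Lemma~\ref{lem:dec} applies. It gives
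\begin{equation}\label{eq:cf0}
\E_0e^{\mathrm itT_\tau}=\exp(nm\,\E_Qg)+o(1)=\E e^{\mathrm it\tilde T_\tau}+o(1).
\end{equation}
By symmetry, $\E_0[Ze^{\mathrm itT_\tau}]$ is the integral of $e^{\mathrm itT_\tau}$ against the measure $\prod_{i\le k}K(X_i,Y_i)\,\pr_0$. This measure is bounded above by the law under $\calH_1$ with the diagonal matching. Split $T_\tau$ into three sums: over the pairs $(i,i)$ with $i\le k$, over the pairs with $i,j>k$, and over the remaining pairs. The third sum has at most $k(n+m)=o(nm)$ terms. By \eqref{eq:small}, it tends to zero both in this measure and under $\pr_0$. Under $\pr_0$ the first sum also tends to zero. The first two sums involve disjoint sets of entries, so
\[
\E_0[Ze^{\mathrm itT_\tau}]=\big(\E_Q[K(1+g)]\big)^k\,\E_0e^{\mathrm itT_\tau}+o(1).
\]
Now $k(\E_Q[K(1+g)]-1)=k\E_Qg+nm\E_Q[\xi(1+g)]$. The first term on the right is $o(1)$ and the second is $O(1)$. Because $k\to\infty$, we conclude that
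\begin{equation}\label{eq:cf1}
\E_0[Ze^{\mathrm itT_\tau}]=\exp\big(nm\,\E_Q[(1+\xi)(1+g)-1]\big)+o(1)=\E e^{(1+\mathrm it)\tilde T_\tau}+o(1).
\end{equation}

\emph{Step 3: Matching the second moment.} Apply Lemma~\ref{lem:second} to $K/(1-\varepsilon)$, noting that $\varepsilon\to0$. The deficits of $K$ lie in $[0,1]$ and have mean $\varepsilon$. Hence $\|u_1\|^2$ and $\|u_2\|^2$ are at most $\varepsilon/(1-\varepsilon)^2$, and $\zeta=O(k/m)\to0$. The Schur test gives $\lambda_1\le1/(1-\varepsilon)$. Also $s^2\|h\|^2\le nm\E_Q\xi^2/(1-\varepsilon)^2$ and $s\to0$. By \eqref{eq:D} and \eqref{eq:xi}, $D(8s^2)=O(1)$ and
\begin{equation}\label{eq:Z2}
\E_0Z^2\le\exp(-2k\varepsilon+nm\,\E_Q\xi^2)+o(1)=\E e^{2\tilde T_\tau}+o(1).
\end{equation}
By Step 1, the variables $\tilde T_\tau$ are tight. Also $\E e^{3\tilde T_\tau}\le\exp((3+\tau)nm\E_Q\xi^2)=O(1)$. Consider any subsequence along which $\tilde T_\tau$ converges in law, say to $W$. By \eqref{eq:cf0}, \eqref{eq:cf1} and L\'evy's continuity theorem, for every bounded continuous $F$,
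\[
\E_0F(T_\tau)\to\E F(W),\qquad\E_0[ZF(T_\tau)]\to\E[e^WF(W)].
\]
Take $F(x)=\min\{e^x,A\}$ with $A>0$. Expanding the square and using \eqref{eq:Z2},
\[
\limsup\E_0\big(Z-F(T_\tau)\big)^2\le\E\big(e^W-F(W)\big)^2 .
\]
The right side tends to zero as $A\to\infty$. Thus $Z-e^{T_\tau}\to0$ in $\pr_0$-probability. Put $r_\tau=\E\min\{1,e^{\tilde T_\tau}\}$. Since $Z$ is bounded in $L^2$ and the subsequence was arbitrary,
\begin{equation}\label{eq:rtau}
\E_0\min\{1,Z\}=r_\tau+o(1),\qquad\pr_0[T_\tau\ge0]+\E_0[Z\,\Ind\{T_\tau<0\}]=r_\tau+o(1).
\end{equation}

\emph{Step 4: Removing the truncation.} In this step the constants do not depend on $\tau$. Let $\calB$ be the event that $\eta L(X_i,Y_j)>\tau$ for some pair. By \eqref{eq:tail} at level $1$,
\[
\pr_0[\calB]\le nm\,Q(\eta L>\tau)\le\frac k\tau P(\eta L>1)=O(1/\tau).
\]
The same union bound for independent samples gives $|\s R^\star_{\s{mix}}-r_\tau|=O(1/\tau)$. Since $\pr_1\ge Z\pr_0$, \eqref{eq:rtau} yields
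\[
\s R^\star\ge\s R^\star_{\s{mix}}-O(1/\tau)-o(1).
\]
Outside $\calB$ we have $T_\infty=T_\tau$ and $\pr_1=Z\pr_0$. On $\calB$ we have $T_\infty\ge T_8+\log(\tau/9)$, so \eqref{eq:Tmom} gives $\pr_1[\calB,\,T_\infty<0]=O(1/\log^2(\tau/9))$. By \eqref{eq:rtau} again,
\[
\s R^\star\le\s R(\phi_{\s{prod}})\le\s R^\star_{\s{mix}}+O(1/\tau)+O(1/\log^2(\tau/9))+o(1).
\]
Letting $\tau\to\infty$ completes the proof.
\end{proof}

\section{Conclusion and Outlook}

We have determined when weak and strong detection are possible for two unlabeled samples with any sizes, any overlap and any known joint distribution. For growing sublinear overlap we have also found the optimal risk and a quadratic-time test that attains it. Two questions are not addressed here.
\begin{enumerate}
\item Theorem~\ref{th:mix} assumes $k\to\infty$ and $k=o(m)$. Outside this range we give the thresholds but not the limiting risk. It would be interesting to describe that limit for distributions that vary with $n$.
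\item Our tests use $k$ and $P$. The connection to sparse mixtures suggests that a version of higher criticism \cite{DJ} might adapt to unknown $k$ and $\rho$.
\end{enumerate}

\appendix

\section{Proof of Theorem~\ref{th:gauss}}\label{app:A}

Replacing $\s Y$ by $-\s Y$ if necessary, assume $\rho>0$. Write $\delta=1-\rho^2$ and $V=\log(\eta L)$. A direct calculation gives
\[
V=\mu+\rho(G-G'),\qquad G=\frac{|X+Y|^2}{4(1+\rho)},\qquad G'=\frac{|X-Y|^2}{4(1-\rho)}.
\]
Under $P$, the variables $G$ and $G'$ are independent $\s{Gamma}(d/2,1)$. Hence $\E_Pe^{tV}=e^{\psi(t)}$ for $|t|\le1$. For $t\in[0,1]$, under the tilted measure $P_t=e^{tV-\psi(t)}P$, the variable $V$ has the law that
\begin{equation}\label{eq:tilt}
\mu+a_tG-b_tG',\qquad a_t=\frac\rho{1-t\rho},\quad b_t=\frac\rho{1+t\rho},
\end{equation}
has under $P$. Its mean is $\psi'(t)$ and its variance is $\sigma_t^2=\psi''(t)=\frac d2(a_t^2+b_t^2)$. Since $b_t\le a_t$ and $(1-t)a_t\le1$,
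\begin{equation}\label{eq:sig}
(1-t)\sigma_t\le\sqrt d .
\end{equation}

\begin{lemma}\label{lem:saddle}
With $t=t_\star$, we have $\E_P\min\{1,e^V\}\asymp e^{\psi(t)}/(1+t(1-t)\sigma_t)$.
\end{lemma}

\begin{proof}
Let $\hat G,\hat G'$ be $G,G'$ standardized to mean zero and variance one. By Stirling's formula, their density is bounded below on $[-\frac12,\frac12]$ uniformly in $d\ge1$, and bounded above on $\mathbb R$ uniformly in $d\ge2$. Under $P_t$, the variable $N=(V-\psi'(t))/\sigma_t$ has the law of $\alpha\hat G-\beta\hat G'$, with $\alpha^2+\beta^2=1$ and $\alpha\ge1/\sqrt2$. Conditioning on $\hat G'$ and restricting to $|\hat G'|\le1/8$ shows that the density of $N$ is $\gtrsim1$ on $[-\frac18,\frac18]$. For $d\ge2$ it is also $\lesssim1$ everywhere.

Write $\E_P\min\{1,e^V\}=e^{\psi(t)}I$, where $I=\E_{P_t}\min\{e^{-tV},e^{(1-t)V}\}\le1$. If $t=0$, then $\psi'(0)\ge0$ and $I\ge P_t(N\ge0)\gtrsim1$. If $t=1$, then $\psi'(1)\le0$ and $I\ge P_t(N\le0)\gtrsim1$. Otherwise $V=\sigma_tN$, and
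\[
I\gtrsim\int_0^{1/8}e^{-\min\{t,1-t\}\sigma_tx}\dd x\gtrsim\frac1{1+t(1-t)\sigma_t}.
\]
For $d\ge2$, the upper bound on the density gives $I\lesssim1/(t(1-t)\sigma_t)$, which together with $I\le 1$ matches this. For $d=1$, the bound $I\le1$ suffices, by \eqref{eq:sig}.
\end{proof}

\emph{The estimate $k\theta\asymp\Gamma$.} We have $w\asymp\min\{1,e^V\}$ and $\E_Pw\asymp\eta+\theta$. By Lemma~\ref{lem:saddle}, it is enough to prove
\begin{equation}\label{eq:thetaeta}
\theta\asymp\min\{1,d\rho^2\}(\eta+\theta).
\end{equation}
Since $1-\rho^2/4\ge\delta^{1/4}$,
\begin{equation}\label{eq:aff}
\int\sqrt{pq}\dd\bar P=\E_PL^{-1/2}=\delta^{d/4}(1-\rho^2/4)^{-d/2}\le\delta^{d/8}\le e^{-d\rho^2/8}.
\end{equation}
As $p+q\ge1$, we have $(p-q)^2\ge(\sqrt p-\sqrt q)^2$. Thus $\theta\ge\eta(1-e^{-d\rho^2/8})$, which gives the lower bound in \eqref{eq:thetaeta}. The upper bound is trivial if $d\rho^2\ge1/2$. Otherwise $\theta\le\eta\chi^2(P\|Q)=\eta(\delta^{-d}-1)\le2\eta d\rho^2$.

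\emph{Weak detection.} We have $\Lambda\to0$ if and only if $k\theta\to0$. So the claim follows from Corollary~\ref{cor:main} and Theorem~\ref{th:upper}(b).

\emph{Strong detection.} We first show that $\gamma\to0$ forces $\Lambda\to\infty$. The Hermite expansion shows that $\E_P[fg]\le\rho$ for all $f,g$ in \eqref{eq:gamma}. So $\gamma\to0$ implies $s\to1$, $\rho\to1$ and $k\ge s^2n\to\infty$. By \eqref{eq:aff}, $L\to\infty$ in $P$-probability, and
\[
k\theta\ge k\E_Pw-1\ge\tfrac12\E_P\min\{k,s^2L\}-1\to\infty .
\]
By Corollary~\ref{cor:main}, strong detection is therefore equivalent to $\Lambda\to\infty$, and the soft count test achieves it. The index $\Lambda$ is bounded along a subsequence exactly when $k\theta$ and $1/(1-\theta)$ both are. It remains to show that $\theta\to1$ if and only if $\Xi\to\infty$.

By \eqref{eq:wmom}, $1-\theta=\E_P[1/(1-\eta+e^V)]$. So $\theta\to1$ means that $V\to\infty$ in $P$-probability. Write $V=\mu+\rho\sqrt d\,N$, with $N=(G-G')/\sqrt d$. If $\Xi\to\infty$, then $V\to\infty$ by Chebyshev's inequality. If $\Xi\le A$, then $P(V\le A)\ge P(N\le-A)$. The last probability is positive for each $d$ and tends to $\Phi(-A)$ as $d\to\infty$, so it is bounded away from zero.

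Finally, if $k\to\infty$, then $\theta\to1$ implies $k\theta\to\infty$, so $\Xi$ can be omitted.\qed

\section{Proof of Corollary~\ref{cor:gauss}}

We keep the notation of Appendix~\ref{app:A}. In parts (a) and (b) the constants may depend on $d$.

\emph{Part (a).} Put $\ell=\log(k+1)$, $y=ke^\mu=s^2\delta^{-d/2}$ and $\nu=(-\mu)_+$. For $t=1-x\in[0,1]$ we have $1-t^2\rho^2\asymp\delta+x$. So if $\mu<0$, then
\[
e^{\psi(t)}\asymp e^{-\nu}e^{\nu x}(\delta+x)^{-d/2}.
\]
Up to constants, this is minimized at $x_0=1/(1+\nu)$, because $\delta+x\le(\delta+x_0)(2+\nu x)$. If $\mu\ge0$, then $\psi(t_\star)=0$. Using \eqref{eq:sig} and $F_d(x)\asymp\min\{1,x\}^{d/2}$, we obtain in both cases
\begin{equation}\label{eq:Gv}
\Gamma\asymp\rho^2\min\{k,y\}\min\{\delta^{-1},1+\nu\}^{d/2},\qquad v\asymp\rho^2y\min\{\delta^{-1},\ell\}^{d/2},
\end{equation}
with $v$ as in \eqref{eq:v}.

We claim that $\s R^\star\to0$ if and only if $v\to\infty$, and that $\s R^\star\to1$ if and only if $v\to0$. We apply Theorem~\ref{th:gauss} along subsequences. If $1/(k+1)\le y\le\sqrt k$, then $1+\nu\asymp\ell$, so $\Gamma\asymp v$, and $\Xi=0$. Otherwise both $\ell$ and $1+\nu$ are $O(1+|\log y|)$, and we may assume that one of three cases holds.
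\begin{itemize}
\item If $y\to0$, then $\Gamma\to0$, $v\to0$, and eventually $\Xi=0$.
\item If $y=\Theta(1)$, then $\Gamma$ and $v$ are both $\Theta(\rho^2)$, and $\Xi=O(1)$.
\item If $y\to\infty$, then $\rho\to1$, $v\to\infty$, and $\Gamma+\Xi\gtrsim\min\{k,y\}+(\log(y/k))_+\to\infty$.
\end{itemize}
This proves the claim. Part (a) follows, since $\delta^\star\le1$ and
\[
v\asymp\rho^2\min\big\{(s^{2/d}/\delta)^d,\ (s^{4/d}\ell/\delta)^{d/2}\big\}.
\]

\emph{Part (b).} By Theorem~\ref{th:mix} and the claim above, it suffices to compute the limit of $\s R^\star_{\s{mix}}$ when $v\to v_0\in(0,\infty)$. In that case $\delta\to0$, because $s\to0$. Also \eqref{eq:Gv} gives $|\log y|=O(\log\ell)$, so $\nu=\log(k/y)\sim\ell$. Fix $z\in\mathbb R$. By \eqref{eq:tilt} with $t=1$,
\begin{equation}\label{eq:lind}
k\,\E_P[e^V\Ind\{V\le z\}]=s^2\delta^{-d}\,\E F_d\Big(\frac{2(\nu+z+b_1G')}{a_1}\Big)\to v_0 .
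\end{equation}
For the limit we used $2/a_1\sim\delta$, $b_1\le1/2$, the bounds $F_d(x)\le F_d(cx)\le c^{d/2}F_d(x)$ for $c\ge1$, and dominated convergence.

The limit in \eqref{eq:lind} does not depend on $z$, so $kP(z<V\le z')\to0$ for all fixed $z<z'$. For $z'>0$, Chernoff's bound with $t=1-x_0$ gives
\[
kP(V>z')\le ke^{\psi(t)-tz'}\lesssim v\,e^{-z'/2}.
\]
Hence $kP(V>z)\to0$ for every $z$. Let $\xi=\eta(L-1)=e^V-\eta$. Since $nm\dd Q=ke^{-V}\dd P$, $\E_Q\xi=0$ and $nm\eta^2=s^2\to0$, we obtain
\[
nm\,Q(V>z)\to0,\qquad nm\,\E_Q[\xi\Ind\{V\le z\}]\to0,\qquad nm\,\E_Q[\xi^2\Ind\{V\le z\}]\to v_0 .
\]
These limits remain valid if $z\to-\infty$ slowly enough. So for $nm$ independent copies of $\xi$, we have $\max|\xi|\to0$ and $\sum\xi^2\to v_0$ in probability. By Lindeberg's theorem, $\sum\xi$ converges in law to $\calN(0,v_0)$. Therefore $\tilde T_\infty=\sum\log(1+\xi)$ converges in law to $\calN(-v_0/2,v_0)$, and
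\[
\s R^\star_{\s{mix}}=\E\min\{1,e^{\tilde T_\infty}\}\to2\Phi(-\sqrt{v_0}/2).
\]

\emph{Part (c).} Here $\rho\to0$. Uniformly on $[0,1]$, we have $\psi''(t)=O(\log n)$ and
\[
\frac{\log k+\psi(t)}{\log n}\to\kappa-(2-\kappa)t+\frac r2\,t(1+t).
\]
So $\Gamma=n^{\beta+o(1)}$, where $\beta$ is the minimum of the right side over $[0,1]$. The sign of $\beta$ is the sign of
\[
r-2\max_{0<t\le1}\Big(\frac2{1+t}-\frac\kappa t\Big).
\]
The maximum is attained at $t=1$ if $\kappa\ge1/2$, and at $t=\sqrt\kappa/(\sqrt2-\sqrt\kappa)$ otherwise. In both cases the displayed expression equals $r-r^\star$. Theorem~\ref{th:gauss} completes the proof.\qed

\end{document}
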